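\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title{The graphs attaining the Bell--Rowlinson bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2003, Bell and Rowlinson proved that a graph has at most $t(t+1)/2$ vertices if it has an eigenvalue other than $0$ and $-1$ whose eigenspace has codimension $t \geq 3$.
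For $t \geq 4$, only one graph, of order $36$, was known to attain this bound.
In this paper, we prove that there is no other.
We also improve their bound $t(t+1)/2-1$ for regular graphs to $t(t-1)/2$ for every $t \geq 5$, unless $t=6$ or $t+2$ is the square of an odd integer.
The improved bound is best possible.
It follows from a refinement of the absolute bound for equiangular lines which holds for an arbitrary eigenvalue of a Seidel matrix.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{codimension} of an eigenvalue $\mu$ of a graph of order $n$ is $n$ minus the multiplicity of $\mu$.
The problem of bounding the order of a graph by such a codimension is central to the theory of star complements~\cite[Chapter~5]{CRS}.
Edgeless graphs and complete graphs show that there is no bound if $\mu \in \{0,-1\}$.
For the other eigenvalues, Rowlinson gave a quadratic bound in 1998~\cite{R1998}, and Bell and Rowlinson sharpened it in 2003 as follows.

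\begin{theorem}[{The Bell--Rowlinson bound~\cite{BR}}]\label{thm:BR}
Let $G$ be a graph of order $n$ with an eigenvalue $\mu \notin \{0,-1\}$ of codimension $t \geq 3$.
Then $n \leq t(t+1)/2$.
If $G$ is regular and $\mu$ is not its valency, then $n \leq t(t+1)/2-1$, and equality holds only for extremal strongly regular graphs.
\end{theorem}

For $t=3$, the first bound is attained by small graphs such as $3K_2$.
For $t \geq 4$, a single example has been known.
It is the graph $\Omega$ obtained from the line graph $L(K_9)$ by switching with respect to a clique of order $8$.
Explicitly, the vertices of $\Omega$ are the elements and the $2$-subsets of $\{1,\ldots,8\}$.
Any two elements are adjacent, an element is adjacent to the $2$-subsets not containing it, and two $2$-subsets are adjacent if they intersect.
This graph has order $36$, and its eigenvalue $-2$ has codimension $8$.
To our knowledge, the following question has remained open (see~\cite{BR} and~\cite[Section~5.3]{CRS}).

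\begin{question}\label{ques}
Does a graph other than $\Omega$ attain the bound $n \leq t(t+1)/2$ for some $t \geq 4$?
\end{question}

The bound has also been considered for graphs with three distinct eigenvalues~\cite{CGGK}.
We answer Question~\ref{ques} in the negative for all graphs and all eigenvalues.

\begin{theorem}\label{thm:main}
Let $G$ be a graph of order $n$ with an eigenvalue $\mu \notin \{0,-1\}$ of codimension $t \geq 4$.
Then $n = t(t+1)/2$ if and only if $\mu=-2$ and $G$ is isomorphic to $\Omega$.
\end{theorem}

Our second result concerns regular graphs and, more generally, non-main eigenvalues.
Here the bound in Theorem~\ref{thm:BR} can be lowered by $t-1$.

\begin{theorem}\label{thm:regular}
Let $G$ be a graph of order $n$ with an eigenvalue $\mu \notin \{0,-1\}$ of codimension $t \geq 5$.
Assume that $G$ is regular or $\mu$ is non-main.
Then $n \leq t(t-1)/2$ unless one of the following holds.
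\begin{enumerate}
\item $(t,n)=(6,16)$, and $G$ is the Clebsch graph or its complement.
\item $2\mu+1$ is an odd integer, $t+2=(2\mu+1)^2$, and $G$ or its complement is induced by a set of $n$ equiangular lines with common angle $\arccos(1/|2\mu+1|)$ in dimension $t$.
\end{enumerate}
\end{theorem}

The regular graph $L(K_t)$ has order $t(t-1)/2$, and its eigenvalue $-2$ has codimension $t$.
Hence we obtain the exact maximum.

\begin{corollary}\label{cor:regular}
Let $t \geq 5$ be an integer such that $t+2$ is not the square of an odd integer.
The maximum order of a regular graph with an eigenvalue $\mu \notin \{0,-1\}$ of codimension $t$ is $16$ if $t=6$, and $t(t-1)/2$ otherwise.
\end{corollary}

For $t=7$ and $t=23$, the maximum is $27$ and $275$ by Theorem~\ref{thm:BR}, and is attained by the Schl\"afli graph and the McLaughlin graph, respectively.
We do not determine it for the remaining values $t=47,79,\ldots$.
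Nor do we determine the maximum order of a non-regular graph for general $t$.

The closest earlier result to Theorem~\ref{thm:regular} is due to Glazyrin and Yu~\cite{GY}.
They proved that a spherical two-distance set in dimension $d \geq 7$ has at most $d(d+1)/2$ points unless $d+3$ is the square of an odd integer.
For recent results on Euclidean two-distance sets, see~\cite{Bu,CY}.
The shifted Seidel matrices arising from two-distance sets have at most one negative eigenvalue.
In our problem, $\mu$ may lie anywhere in the spectrum, and so the signature is arbitrary.

Our argument resembles a step in Yoshino's proof of the Lemmens--Seidel conjecture for base size $5$~\cite[Section~4]{Y}.
He places several pillars in one Gram matrix, and eliminates a block with known inverse by taking the Schur complement.
In the extremal case a part of this complement vanishes, and this overdetermines the configuration.
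We take the Schur complement of the Gram matrix of the operators $x \otimes x$ associated with the vertices $x$.
These operators underlie the bounds of Gerzon~\cite[Theorem~3.5]{LS} and of Bell and Rowlinson, and Balla~\cite{Balla} used the projection onto their span to study equiangular lines.
Since positive semidefiniteness is not available, we use instead the fact that a fourth moment is symmetric in its four arguments.
For Theorem~\ref{thm:regular}, we also borrow an argument from the theory of flat bilinear forms of Cartan and Moore~\cite{Moore}.
No computer is needed.

The sections are arranged in the following way.
Section~\ref{sec:notations} fixes the notation, and Section~\ref{sec:BR} recalls what we need from the work of Bell and Rowlinson.
In Section~\ref{sec:key}, we prove the key result, Theorem~\ref{thm:key}, which determines the eigenvalues and valencies of a graph attaining the bound.
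In Section~\ref{sec:proof}, we recover the graph from its pillars and complete the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:Seidel} treats Seidel matrices and proves Theorem~\ref{thm:regular}.

\section{Notations}\label{sec:notations}
All graphs are finite and simple.
We write $I$, $J$ and $\one$ for the identity, the all-ones matrix and the all-ones vector.
Let $G$ be a graph with adjacency matrix $A(G)$.
The codimension of an eigenvalue $\mu$ is the rank of $A(G)-\mu I$.
The eigenvalue $\mu$ is \emph{non-main} if its eigenspace is orthogonal to $\one$, or equivalently, if $\one$ lies in the column space of $A(G)-\mu I$.
The \emph{Seidel matrix} of $G$ is $S(G):=J-I-2A(G)$.
For $\gamma>1$, we say that $G$ is \emph{induced} by a set of equiangular lines with common angle $\arccos(1/\gamma)$ if $I+S(G)/\gamma$ is the Gram matrix of unit vectors spanning these lines.

\begin{definition}[{cf.~\cite{LS,Y}}]
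Let $B$ be a clique of $G$, and let $U \subset B$.
The \emph{pillar} $P_{B,U}$ is the set of vertices outside $B$ whose set of neighbors in $B$ is $U$.
\end{definition}

Next we represent a symmetric matrix by vectors.

\begin{definition}\label{dfn:E}
Let $M$ be a real symmetric matrix of rank $m$ indexed by a finite set $X$.
Let $E:=\R^X/\ker M$, with the non-degenerate symmetric bilinear form $(\ ,\ )$ induced by $M$.
We denote the class of the standard basis vector indexed by $x \in X$ again by $x$.
Thus $X$ spans $E$, $\dim E=m$, and $(x,y)=M_{xy}$ for $x,y \in X$.
\end{definition}

The form may be indefinite.
For $a,b \in E$, define operators on $E$ by
\[
(a \otimes b)c:=(b,c)a, \qquad a \cdot b:=\tfrac12(a \otimes b+b \otimes a).
\]
Let $\Sym(E)$ be the space of self-adjoint operators on $E$.
It has dimension $m(m+1)/2$, and carries the non-degenerate form $\langle Q,Q' \rangle:=\tr(QQ')$.
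Note that $\langle Q,a \cdot b \rangle=(Qa,b)$.
Put
\[
F:=\sum_{x \in X} x \otimes x .
\]
This is the operator induced by $M$ on $E$, so its eigenvalues are the non-zero eigenvalues of $M$, with the same multiplicities.
Also
\begin{equation}\label{eq:positive}
(Fa,a)=\sum_{x \in X}(a,x)^2>0 \qquad (0 \neq a \in E).
\end{equation}
Finally, $e_1,\ldots,e_m$ and $e^1,\ldots,e^m$ denote a pair of dual bases of $E$.
We have $\sum_i e_i \otimes e^i=I$ and $\sum_i (a,e_i)(b,e^i)=(a,b)$.

\section{Bell and Rowlinson's results}\label{sec:BR}
Let $G$ be a graph with vertex set $X$, and let $\mu \notin \{0,-1\}$ be a real number.
In Sections~\ref{sec:BR}--\ref{sec:proof}, we put
\[
\kappa:=-\mu, \qquad \beta:=\kappa(\kappa-1) \neq 0, \qquad M:=A(G)+\kappa I,
\]
and use the space $E$ of Definition~\ref{dfn:E}.
Since the off-diagonal entries of $M$ are $0$ or $1$, we have
\begin{equation}\label{eq:square}
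(x,y)^2=(x,y)+\beta\delta_{xy} \qquad (x,y \in X).
\end{equation}
The next lemma is the essential part of Theorem~\ref{thm:BR}.
We include a proof to keep the paper self-contained.

\begin{lemma}[{cf.~\cite{BR}}]\label{lem:independent}
The operators $x \otimes x$ $(x \in X)$ are linearly independent unless $\mu=1$ and $G$ has a component $K_2$.
\end{lemma}
\begin{proof}
Assume $\sum_x f_x\, x \otimes x=0$ with $0 \neq f \in \R^X$, and let $D$ be the diagonal matrix with diagonal $f$.
Then $MDM=0$.
By~\eqref{eq:square}, the diagonal entries of this equation give $Mf=-\beta f$, that is, $A(G)f=-\mu^2 f$.
Hence $0=MDMf=-\beta MDf$, and the non-negative vector $Df=(f_x^2)_x$ satisfies $A(G)Df=\mu Df$.

Take a component $C$ of $G$ on which $f$ is not identically zero.
By the Perron--Frobenius theorem, $\mu$ is the spectral radius of $C$.
Since $-\mu^2$ is an eigenvalue of $C$, we have $\mu^2 \leq \mu$.
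Since $\mu \neq 0$, the graph $C$ has an edge, and $\mu \geq 1$.
Therefore $\mu=1$ and $C=K_2$.
\end{proof}

\begin{corollary}\label{cor:basis}
If $M$ has rank $t \geq 4$ and $|X|=t(t+1)/2$, then the operators $x \otimes x$ $(x \in X)$ form a basis of $\Sym(E)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:independent}, it suffices to exclude the case where $\mu=1$ and $G$ has exactly $k \geq 1$ components $K_2$.
In this case, let $G'$ be the union of the other components.
Then $A(G')-I$ has rank $t':=t-k$, and Lemma~\ref{lem:independent} applied to $G'$ gives
\[
|X| \leq \frac{t'(t'+1)}{2}+2k<\frac{t'(t'+1)}{2}+\frac{k(t+t'+1)}{2}=\frac{t(t+1)}{2}.
\]
This is a contradiction.
\end{proof}

\section{The eigenvalues of a graph attaining the bound}\label{sec:key}
In this section, we assume that $\mu$ has codimension $t \geq 4$ and that $G$ has order $n=t(t+1)/2$.
Put $s:=\sum_{x \in X}x \in E$.
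Then $(s,x)=\kappa+\deg x$ for $x \in X$.
Our aim is the following.

\begin{theorem}\label{thm:key}
We have $\mu=-2$, $t=8$ and $n=36$.
Moreover, $M$ is positive semidefinite, $(s,s)=800$, and $(s,x) \in \{20,30\}$ for every $x \in X$.
\end{theorem}

In Subsection~\ref{subsec:Schur}, we write down the vanishing of a Schur complement.
In Subsection~\ref{subsec:F}, we deduce that $F$ has exactly two eigenvalues, and express one of them and $t$ in terms of $\kappa$.
In Subsection~\ref{subsec:integrality}, integrality leaves four values of $\kappa$, three of which are excluded.

\subsection{The Schur complement}\label{subsec:Schur}
For $a \in E$, define a self-adjoint operator by
\[
T_a:=\sum_{x \in X}(a,x)\,x \otimes x .
\]
Then $T_ab=T_ba$, and $(T_ab,c)$ is symmetric in $a,b,c$.
By~\eqref{eq:square}, we have
\begin{gather}
T_xx=(F+\beta I)x \qquad (x \in X), \label{eq:Txx}\\
\sum_i T_{e_i}e^i=\kappa s, \qquad
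\sum_i T_{e_i}T_{e^i}=\sum_{x,y \in X}(x,y)^2\,x \otimes y=F(F+\beta I). \label{eq:traces}
\end{gather}

\begin{lemma}\label{lem:basic}
The number $\kappa$ is an integer, $s \neq 0$, and $F+\beta I$ is invertible.
\end{lemma}
\begin{proof}
Since $t \geq 4$, the multiplicity $n-t$ of $\mu$ exceeds $n/2$.
Every algebraic conjugate of $\mu$ has the same multiplicity.
Hence the algebraic integer $\mu$ is rational, and so is an integer.

If $s=0$, then $G$ is regular of valency $\mu \geq 1$.
Then the multiplicity of $\mu$ is the number of components, which is at most $n/2$.
Thus $s \neq 0$.

Assume $(F+\beta I)a=0$.
By~\eqref{eq:Txx}, $\langle T_a,x \otimes x \rangle=(a,T_xx)=0$ for all $x \in X$.
Since the operators $x \otimes x$ span $\Sym(E)$ by Corollary~\ref{cor:basis}, we have $T_a=0$.
Since they are independent, $(a,x)=0$ for all $x \in X$.
Hence $a=0$.
\end{proof}

We put
\[
R:=(F+\beta I)^{-1}, \qquad u:=Rs \neq 0 .
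\]
The Gram matrix of the basis $\{x \otimes x\}$ is $M+\beta I$.
If we add two operators $a \cdot b$ and $c \cdot e$ to this basis, then the Schur complement of $M+\beta I$ in the enlarged Gram matrix is zero.
The following lemma is the explicit form of this fact, and we verify it directly.

\begin{lemma}\label{lem:Schur}
For $a,b,c,e \in E$, we have
\begin{equation}\label{eq:Schur}
\sum_{x \in X}(a,x)(b,x)(c,x)(e,x)
=\frac{\beta}{2}\bigl((a,c)(b,e)+(a,e)(b,c)\bigr)+(T_ab,RT_ce).
\end{equation}
Equivalently, for $b,c \in E$,
\begin{equation}\label{eq:operator}
\sum_{x \in X}(b,x)(c,x)\,x \otimes x=T_bRT_c+\frac{\beta}{2}\,c \otimes b+\frac{\beta}{2}(b,c)I.
\end{equation}
\end{lemma}
\begin{proof}
Fix $a$ and $b$.
Both sides of~\eqref{eq:Schur} are symmetric bilinear forms in $(c,e)$.
By Corollary~\ref{cor:basis}, it suffices to compare them at $c=e=y \in X$.
There both equal $\beta(a,y)(b,y)+(T_ab,y)$, the left side by~\eqref{eq:square} and the right side by~\eqref{eq:Txx}.
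Since $(T_ab,RT_ce)=(a,T_bRT_ce)$, reading~\eqref{eq:Schur} as a bilinear form in $(a,e)$ gives~\eqref{eq:operator}.
\end{proof}

\subsection{The eigenvalues of $F$}\label{subsec:F}
Put $q:=2\kappa^2+\kappa-2$.
Since $\kappa$ is an integer, $q \neq 0$.

\begin{lemma}\label{lem:identities}
We have $\kappa \neq -1$, and the following hold.
\begin{enumerate}
\item $T_u=F-(\kappa-1)I$. \label{id:1}
\item $2(\kappa+1)(T_cR-RT_c)=\kappa(u \otimes c-c \otimes u)$ for every $c \in E$. \label{id:2}
\item $qF=\beta\bigl((\kappa+1)(t+1)+1\bigr)I+\kappa^2\,u \otimes s$. \label{id:3}
\end{enumerate}
\end{lemma}
\begin{proof}
Put $(c,e)=(e_i,e^i)$ in~\eqref{eq:Schur} and sum over $i$.
By~\eqref{eq:traces}, we obtain
\[
\kappa(Fa,b)=\beta(a,b)+\kappa(T_ab,u).
\]
Dividing by $\kappa$ gives~\ref{id:1}.

The left side of~\eqref{eq:operator} is symmetric in $b$ and $c$.
Hence
\[
T_uRT_c-T_cRT_u=\frac{\beta}{2}(u \otimes c-c \otimes u).
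\]
By~\ref{id:1}, we have $T_uR=RT_u=I-(\kappa^2-1)R$.
Thus the left side equals $(\kappa^2-1)(T_cR-RT_c)$, and division by $(\kappa-1)/2$ gives~\ref{id:2}.
The right side of~\ref{id:2} is non-zero if $c$ is not a multiple of $u$.
Therefore $\kappa \neq -1$.

We compute $Z:=\sum_i T_{e_i}RT_{e^i}$ in two ways.
Putting $(b,c)=(e_i,e^i)$ in~\eqref{eq:operator} and summing over $i$, we have
\[
Z=\kappa F-\frac{\beta}{2}(t+1)I .
\]
Next, multiply~\ref{id:2} for $c=e_i$ by $T_{e^i}$ on the right, and sum over $i$.
Using~\eqref{eq:traces}, the equality $\sum_i e_i \otimes T_{e^i}u=T_u$, and~\ref{id:1}, we have
\[
2(\kappa+1)(Z-F)=\kappa(\kappa\,u \otimes s-T_u)=\kappa^2\,u \otimes s-\kappa F+\beta I .
\]
Eliminating $Z$ gives~\ref{id:3}.
\end{proof}

\begin{lemma}\label{lem:parameters}
We have $\kappa \neq -2$ and
\begin{equation}\label{eq:t}
t=(2\kappa-1)^2+1-\frac{8}{\kappa+2}.
\end{equation}
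Moreover, $F=\theta I+p^{-1}\,s \otimes s$ and $(s,s)=p(f-\theta) \neq 0$, where
\begin{equation}\label{eq:theta}
\theta=\frac{\kappa^2(\kappa-1)(2\kappa+3)}{\kappa+2}, \qquad
f=\kappa n-(t-1)\theta, \qquad
p=\frac{q(f+\beta)}{\kappa^2}.
\end{equation}
The eigenvalues of $F$ are $\theta$, with multiplicity $t-1$, and $f$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:identities}~\ref{id:3}, the operator $u \otimes s$ is self-adjoint.
Hence $u=Rs$ is a multiple of $s$.
Thus $Fs=fs$ for some real number $f$, and $u=s/(f+\beta)$.
By~\eqref{eq:positive}, we have $(s,s) \neq 0$.
Define $\theta$ by
\begin{equation}\label{eq:first}
q\theta=\beta\bigl((\kappa+1)(t+1)+1\bigr),
\end{equation}
and put $p:=q(f+\beta)/\kappa^2$.
Then Lemma~\ref{lem:identities}~\ref{id:3} reads $F=\theta I+p^{-1}\,s \otimes s$.
Hence $F$ acts on $s^\perp$ as $\theta$, and $(s,s)=p(f-\theta)$.
In particular, $f \neq \theta$.
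The formula for $f$ follows from $\tr F=\kappa n$.

Take a non-zero $c \in s^\perp$, and apply both sides of Lemma~\ref{lem:identities}~\ref{id:2} to $s$.
By Lemma~\ref{lem:identities}~\ref{id:1}, we have
\[
T_cRs=T_uc=(\theta-\kappa+1)c, \qquad
RT_cs=(f+\beta)RT_uc=\frac{f+\beta}{\theta+\beta}(\theta-\kappa+1)c .
\]
The right side gives $-\kappa(u,s)c$, and $(u,s)=q(f-\theta)/\kappa^2$.
Cancelling $f-\theta$, we obtain
\[
2\kappa(\kappa+1)(\theta-\kappa+1)=q(\theta+\beta),
\]
that is,
\begin{equation}\label{eq:second}
(\kappa+2)\theta=\beta\kappa(2\kappa+3).
\end{equation}
The right side is $12$ at $\kappa=-2$.
Hence $\kappa \neq -2$, and the formula for $\theta$ follows.
Finally,~\eqref{eq:first} and~\eqref{eq:second} give
\[
(\kappa+2)(\kappa+1)(t+1)=q\kappa(2\kappa+3)-(\kappa+2)
=(\kappa+1)\bigl((\kappa+2)(4\kappa^2-4\kappa+3)-8\bigr).
\]
Since $\kappa \neq -1$, this implies~\eqref{eq:t}.
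\end{proof}

\subsection{Integrality}\label{subsec:integrality}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By~\eqref{eq:t}, the integer $\kappa+2$ divides $8$.
The number $\theta$ is a rational eigenvalue of the integer matrix $M$, and so is an integer.
Its numerator in~\eqref{eq:theta} is congruent to $12$ modulo $\kappa+2$.
Hence $\kappa+2$ divides $12$, and therefore divides $4$.
Since $\kappa \notin \{0,-1\}$, we have $\kappa \in \{2,-3,-4,-6\}$.

Let $x \in X$.
By~\eqref{eq:square}, we have $(Fx,x)=(s,x)+\beta$.
By Lemma~\ref{lem:parameters}, we also have $(Fx,x)=\kappa\theta+(s,x)^2/p$.
Thus the integer $(s,x)$ is a root of
\begin{equation}\label{eq:quadratic}
\xi^2-p\,\xi+p(\kappa\theta-\beta)=0 .
\end{equation}
The discriminant of this equation is $pp'$, where $p':=p-4(\kappa\theta-\beta)$.
From~\eqref{eq:t} and~\eqref{eq:theta}, we obtain the following values.
\[
\begin{array}{r|rrrrrrcc}
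\kappa & \beta & q & t & n & \theta & f & p & p' \\ \hline
2 & 2 & 8 & 8 & 36 & 7 & 23 & 50 & 2 \\
-3 & 12 & 13 & 58 & 1711 & -108 & 1023 & 5 \cdot 13 \cdot 23 & 13 \cdot 19 \\
-4 & 20 & 26 & 86 & 3741 & -200 & 2036 & 13 \cdot 257 & 13 \cdot 17 \\
-6 & 42 & 64 & 172 & 14878 & -567 & 7689 & 16 \cdot 859 & 16 \cdot 19
\end{array}
\]
In the last three rows, $pp'$ is not a square.
Hence $\kappa=2$, $t=8$ and $n=36$.
The non-zero eigenvalues of $M$ are $7$ and $23$, so $M$ is positive semidefinite.
Also $(s,s)=50(23-7)=800$, and the roots of~\eqref{eq:quadratic} are $20$ and $30$.
\end{proof}

\section{A proof of Theorem~\ref{thm:main}}\label{sec:proof}
It remains to recover the graph from Theorem~\ref{thm:key}.
We do this by finding a clique of order $8$ and determining its pillars.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $n=t(t+1)/2$.
By Theorem~\ref{thm:key}, we have $\mu=-2$, and $E$ is a Euclidean space of dimension $8$.
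Let $B:=\{x \in X : (s,x)=30\}$.
Since
\[
800=\sum_{x \in X}(s,x)=20 \cdot 36+10|B|,
\]
we have $|B|=8$.
If distinct vertices $b,b' \in B$ are not adjacent, then
\[
(s,b+b')^2=3600>3200=(s,s)(b+b',b+b'),
\]
contrary to the Cauchy--Schwarz inequality.
Hence $B$ is a clique.
Its Gram matrix is $I+J$, whose inverse is $I-J/9$.
Thus $B$ is a basis of $E$, and $s=\frac{10}{3}\sum_{b \in B}b$.

Let $x \in P_{B,U}$.
Then $20=(s,x)=10|U|/3$, and so $|U|=6$.
If also $x' \in P_{B,U'}$, then
\begin{equation}\label{eq:pillars}
(x,x')=|U \cap U'|-\frac{|U||U'|}{9}=|U \cap U'|-4 .
\end{equation}
Since distinct vertices have inner product at most $1$, every pillar has at most one vertex.
There are $28=\binom{8}{6}$ vertices outside $B$.
Hence $P_{B,U}$ has exactly one vertex for each $6$-subset $U$ of $B$.
Label this vertex by the $2$-subset $B \setminus U$.
By~\eqref{eq:pillars}, two such vertices are adjacent if and only if their labels intersect.
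Therefore $G$ is isomorphic to $\Omega$.

Conversely, take a basis $B$ of $\R^8$ with Gram matrix $I+J$.
For each $6$-subset $U$ of $B$, take the vector having inner product $1$ with the elements of $U$ and $0$ with those of $B \setminus U$.
By~\eqref{eq:pillars}, these $8+28$ vectors have Gram matrix $A(\Omega)+2I$.
Hence $-2$ is an eigenvalue of $\Omega$ of codimension $8$, and $\Omega$ attains the bound.
\end{proof}

\section{Seidel matrices and regular graphs}\label{sec:Seidel}
In this section, we prove Theorem~\ref{thm:regular} by means of the following theorem.
Its first assertion is Gerzon's bound~\cite[Theorem~3.5]{LS}, whose proof does not need positive semidefiniteness.

\begin{theorem}\label{thm:Seidel}
Let $S$ be the Seidel matrix of a graph of order $n \geq 2$, and let $\gamma$ be a real number with $\gamma^2 \neq 1$.
Let $m$ be the rank of $M:=S+\gamma I$.
Then $n \leq m(m+1)/2$.
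If $m \geq 3$ and $n>m(m-1)/2$, then one of the following holds.
\begin{enumerate}
\item $\gamma^2=m+2$, and $M/\gamma$ is positive semidefinite. \label{S:1}
\item $\gamma^2=9$, and $(m,n)$ is $(3,4)$ or $(6,16)$. \label{S:2}
\end{enumerate}
\end{theorem}

From now on, $X$, $E$ and $F$ refer to this matrix $M$, and $\alpha:=\gamma^2-1$.
We have
\begin{equation}\label{eq:Ssquare}
\langle x \otimes x,y \otimes y \rangle=(x,y)^2=1+\alpha\delta_{xy} \qquad (x,y \in X).
\end{equation}
Since $\alpha \neq 0$ and $\alpha+n>0$, the matrix $\alpha I+J$ is non-singular.
Hence the operators $x \otimes x$ are linearly independent, and $n \leq m(m+1)/2$.
Until the end of the proof of Theorem~\ref{thm:Seidel}, we assume $m \geq 3$ and $n>m(m-1)/2$.

The Schur complement of $\alpha I+J$ need not vanish, but it has small rank.
We use a modification of it which is symmetric in four arguments.
Define a self-adjoint linear map $\cN$ on $\Sym(E)$ by
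\[
\cN(Q):=\sum_{x \in X}(Qx,x)\,x \otimes x-\alpha Q-\frac{\alpha}{2}\tr(Q)I .
\]
By~\eqref{eq:Ssquare},
\begin{equation}\label{eq:constant}
\cN(x \otimes x)=F-\frac{\alpha\gamma}{2}I \qquad (x \in X).
\end{equation}
Thus $\ker\cN$ contains the space $K$ spanned by the differences $x \otimes x-y \otimes y$ $(x,y \in X)$, which has dimension $n-1$.
Hence the image $\cA$ of $\cN$ satisfies
\begin{equation}\label{eq:dimension}
\dim\cA \leq \frac{m(m+1)}{2}-(n-1) \leq m .
\end{equation}
The formula $[\cN(Q),\cN(Q')]:=\langle \cN(Q),Q' \rangle$ defines a non-degenerate symmetric bilinear form on $\cA$.
For $a,b \in E$, we abbreviate $\cN(a \cdot b)$ to $ab$.
These elements span $\cA$, and
\begin{equation}\label{eq:symmetric}
[ab,ce]=\sum_{x \in X}(a,x)(b,x)(c,x)(e,x)
-\frac{\alpha}{2}\bigl((a,b)(c,e)+(a,c)(b,e)+(a,e)(b,c)\bigr)
\end{equation}
is symmetric in $a,b,c,e$.

Fix $a \in E$ for which the linear map $L_a \colon E \to \cA$, $b \mapsto ab$, has maximum rank.
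We distinguish two cases according to whether $L_a$ is injective.
The first paragraph of the next proof is the argument on regular elements from~\cite{Moore}.

\begin{lemma}\label{lem:kernel}
If $L_a$ is not injective, then Theorem~\ref{thm:Seidel}~\ref{S:1} holds.
\end{lemma}
\begin{proof}
Take $b \neq 0$ with $ab=0$, and let $c \in E$.
We claim that $cb \in L_a(E)$.
Otherwise, choose $b_1,\ldots,b_r$ such that $ab_1,\ldots,ab_r$ form a basis of $L_a(E)$.
For small $\varepsilon \neq 0$, the elements $(a+\varepsilon c)b_i$ $(1 \leq i \leq r)$ and $(a+\varepsilon c)b=\varepsilon\,cb$ are linearly independent.
This contradicts the choice of $a$.
Hence $cb=ac'$ for some $c' \in E$.
For every $e \in E$, we obtain
\[
[bb,ce]=[cb,be]=[ac',be]=[ab,c'e]=0 .
\]
Since $c$ and $e$ are arbitrary, $bb=0$.

This means that
\begin{equation}\label{eq:bb}
\sum_{x \in X}(b,x)^2\,x \otimes x=\alpha\,b \otimes b+\frac{\alpha}{2}(b,b)I .
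\end{equation}
Pairing this with $y \otimes y$ for $y \in X$ and using~\eqref{eq:Ssquare}, we have $(Fb,b)=\alpha\gamma(b,b)/2$.
In particular, $(b,b) \neq 0$ by~\eqref{eq:positive}.
Taking the trace of~\eqref{eq:bb}, we have $\gamma(Fb,b)=\alpha(m+2)(b,b)/2$.
Therefore $\gamma^2=m+2$, and $\alpha>0$.

For $c \in b^\perp$, equation~\eqref{eq:bb} gives
\[
\frac{\alpha}{2}(b,b)(c,c)=\sum_{x \in X}(b,x)^2(c,x)^2 \geq 0 .
\]
Since $E=\R b \oplus b^\perp$ is non-degenerate, it is definite.
Its sign is that of $(x,x)=\gamma$, and so $M/\gamma$ is positive semidefinite.
\end{proof}

\begin{lemma}\label{lem:cube}
If $L_a$ is injective, then Theorem~\ref{thm:Seidel}~\ref{S:2} holds.
Moreover, $E$ has an orthogonal basis $z_1,\ldots,z_m$ with $(z_i,z_i)=\gamma/m$ such that every $x \in X$ has the form $\sum_i \pm z_i$, and $z_i \cdot z_j \in K$ for $i \neq j$.
\end{lemma}
\begin{proof}
By~\eqref{eq:dimension}, the map $L_a$ is bijective, $n=m(m-1)/2+1$, and $\ker\cN=K$.
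Define a product on $E$ by $b*c:=L_a^{-1}(bc)$.
It is commutative, and $a$ is its identity element.
For $b,c,e,h \in E$, we have
\[
[L_a((b*c)*e),L_ah]=[(b*c)e,ah]=[a(b*c),eh]=[bc,eh].
\]
The last expression is symmetric in $b,c,e$.
Since the form on $\cA=L_a(E)$ is non-degenerate, the product is associative.

Decompose the algebra $E \otimes \C$ into a direct product of local algebras $E_i$, and write $x_i$ for the component of $x \in X$ in $E_i$.
By~\eqref{eq:constant}, the square $x_i*x_i$ does not depend on $x$.
If it lies in the maximal ideal of $E_i$, then so does every $x_i$.
This is impossible since $X$ spans $E$.
Hence every $x_i$ is a unit.
For $x,y \in X$, we have $(x_i-y_i)*(x_i+y_i)=0$.
The sum of the two factors is a unit, so one of them is a unit and the other is zero.
Thus $x_i=\pm y_i$, and $\dim E_i=1$.

Consequently, $E \otimes \C$ has a basis $z_1,\ldots,z_m$ such that $z_i*z_j=0$ for $i \neq j$, and
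\[
x=\sum_{i=1}^m \sigma_i(x)z_i, \qquad \sigma_i(x) \in \{1,-1\} \qquad (x \in X).
\]
Each $z_i$ is a rational linear combination of elements of $X$, and so lies in $E$.
For $i \neq j$, we have $z_iz_j=0$, that is, $z_i \cdot z_j \in \ker\cN=K$.
Every element of $K$ has trace zero, and hence $(z_i,z_j)=0$.
Put $w_i:=(z_i,z_i) \neq 0$.
By~\eqref{eq:symmetric},
\[
0=[z_iz_j,z_iz_j]=n\,w_i^2w_j^2-\frac{\alpha}{2}w_iw_j \qquad (i \neq j).
\]
Thus $w_iw_j=\alpha/(2n)$ for all $i \neq j$.
Since $m \geq 3$, the numbers $w_i$ are all equal, and $(x,x)=\gamma$ gives $w_i=\gamma/m$.
Hence $2n\gamma^2=m^2(\gamma^2-1)$.
Substituting $2n=m^2-m+2$, we obtain
\[
\gamma^2=\frac{m^2}{m-2}=m+2+\frac{4}{m-2}.
\]

For distinct $x,y \in X$, we have $\pm1=(\gamma/m)\sum_i\sigma_i(x)\sigma_i(y)$.
Hence $\gamma$ is rational.
Since $n>m$, the number $-\gamma$ is an eigenvalue of $S$, and so is an integer.
Therefore $m-2$ divides $4$.
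The case $m=4$ gives $\gamma^2=8$, which is impossible.
The cases $m=3$ and $m=6$ give $\gamma^2=9$, with $n=4$ and $n=16$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Seidel}]
The first assertion was shown after~\eqref{eq:Ssquare}, and the second follows from Lemmas~\ref{lem:kernel} and~\ref{lem:cube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Assume $n>t(t-1)/2$.
Since $t \geq 5$, we have $n>2t$.
If $G$ is regular of valency $\mu$, then it has $n-t$ components, each of order at least $2$, and so $n \leq 2t$.
Every other eigenvalue of a regular graph is non-main.
Hence we may assume that $\mu$ is non-main.

Put $\gamma:=2\mu+1$.
Then $\gamma^2 \neq 1$, and
\[
M:=S(G)+\gamma I=J-2(A(G)-\mu I).
\]
The column space of $A(G)-\mu I$ contains $\one$, and hence contains the column space of $M$.
Thus the rank $m$ of $M$ is at most $t$.
If $m \leq t-1$, then $n \leq t(t-1)/2$ by the first assertion of Theorem~\ref{thm:Seidel}.
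Hence $m=t$, and the two column spaces coincide.
In particular, there exists $\rho \in E$ such that $(\rho,x)=1$ for all $x \in X$.

First, assume that $L_a$ is not injective.
By Lemma~\ref{lem:kernel}, we have $\gamma^2=t+2$, and $I+S(G)/\gamma$ is the Gram matrix of $n$ unit vectors in dimension $t$.
They span equiangular lines with common angle $\arccos(1/|\gamma|)$.
These lines induce $G$ if $\gamma>0$, and its complement if $\gamma<0$.
Since $n>2t$, the number $|\gamma|$ is an odd integer by~\cite[Theorem~3.4]{LS}.
This is case~(ii).

Next, assume that $L_a$ is injective.
By Lemma~\ref{lem:cube}, we have $(t,n)=(6,16)$ and $\gamma=\pm3$.
The operator $\rho \otimes \rho$ is orthogonal to $K$.
Hence $(\rho,z_i)(\rho,z_j)=0$ for $i \neq j$, and we may assume that $\rho$ is a multiple of $z_6$.
Then $\sigma_6$ is constant on $X$.
Let $h$ be the Hamming distance between the words $(\sigma_1,\ldots,\sigma_5)$ of two distinct vertices $x$ and $y$.
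Since $\pm1=M_{xy}=\gamma(6-2h)/6$, we have $h \in \{2,4\}$.
Thus the $16$ words are all the binary words of length $5$ of one parity.
Two vertices are adjacent if and only if $M_{xy}=-1$.
This means $h=2$ if $\gamma=-3$, and $h=4$ if $\gamma=3$.
Therefore $G$ is the Clebsch graph or its complement.
This is case~(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Balla}
I.~Balla, \emph{Equiangular lines via matrix projection}, arXiv:2110.15842.

\bibitem{BR}
F.~K. Bell and P.~Rowlinson, \emph{On the multiplicities of graph eigenvalues}, Bull. London Math. Soc. \textbf{35} (2003), 401--408.

\bibitem{Bu}
B.~Bu, C.-Y. Lee, Y.-H. Sheng, M.-T. Tsai, H.~Yi and W.-H. Yu, \emph{Johnson optimality and uniqueness for distance ratio $1:\sqrt{2}$}, arXiv:2610.40367.

\bibitem{CY}
W.-C. Chen and W.-H. Yu, \emph{Bounds on two-distance sets in Euclidean space and unit sphere}, arXiv:2509.00858.

\bibitem{CGGK}
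X.-M. Cheng, A.~L. Gavrilyuk, G.~R.~W. Greaves and J.~H. Koolen, \emph{Biregular graphs with three eigenvalues}, European J. Combin. \textbf{56} (2016), 57--80.

\bibitem{CRS}
D.~Cvetkovi\'c, P.~Rowlinson and S.~Simi\'c, \emph{An Introduction to the Theory of Graph Spectra}, Cambridge University Press, 2010.

\bibitem{GY}
A.~Glazyrin and W.-H. Yu, \emph{Upper bounds for $s$-distance sets and equiangular lines}, Adv. Math. \textbf{330} (2018), 810--833.

\bibitem{LS}
P.~W.~H. Lemmens and J.~J. Seidel, \emph{Equiangular lines}, J. Algebra \textbf{24} (1973), 494--512.

\bibitem{Moore}
J.~D. Moore, \emph{Submanifolds of constant positive curvature I}, Duke Math. J. \textbf{44} (1977), 449--484.

\bibitem{R1998}
P.~Rowlinson, \emph{On graphs with multiple eigenvalues}, Linear Algebra Appl. \textbf{283} (1998), 75--85.

\bibitem{Y}
K.~Yoshino, \emph{The Lemmens--Seidel conjecture for base size $5$}, arXiv:2209.08308.

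\end{thebibliography}

\end{document}
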